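\documentclass{llncs}

\usepackage[ruled]{algorithm2e}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Certified Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Exact and Truthful Voting in a Crowd\\ with Two Comparisons per Voter}
\institute{}

\maketitle

\begin{abstract}
When each of $n$ participants submits a proposal, nobody can be asked to read more than a few of them. For single-peaked preferences on an unknown axis, the Triadic Consensus rule of Goel and Lee elects an approximate Condorcet winner with polylogarithmically many comparisons per voter on average, and has a quasi-truthful Nash equilibrium for concave utilities. In the same model, we give a protocol that, under truthful voting, always elects the exact Condorcet winner and with high probability asks no voter for more than two comparisons. Truthful voting is an equilibrium for all utilities, and no coalition of fewer than $n/3$ participants can bring about a winner whom all its members prefer. Both the number two and the threshold $n/3$ are optimal. We also prove a sharp form of a conjecture of Goel and Lee: with $k$ balls per participant, Triadic Consensus makes $2kn\ln n+O(kn)$ comparisons in expectation.
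\end{abstract}

\section{Introduction}

A crowd that writes its own proposals has as many candidates as voters. Suppose that a town invites every resident to draft a budget. The drafts may well lie along a single axis, but the organizer does not know this axis and the residents cannot describe their places on it. What a resident can do is read two drafts and say which is better. The organizer must find a good draft from such comparisons alone, without overworking anyone and without rewarding lies.

Goel and Lee \cite{GL12} introduced this problem and proposed an urn process for it, Triadic Consensus. For single-peaked preferences, it finds a $(1-\epsilon/\sqrt n)$ approximation of the Condorcet winner\footnote{That is, a candidate within $O(\epsilon\sqrt n)$ places of the median participant, who defeats every other candidate in a majority vote.} with high probability, using an average of $O(\epsilon^{-2}\log^2(n/\epsilon^2))$ comparisons per voter. If utilities are concave in distance, it has a Nash equilibrium whose outcome is distributed as under truthful voting. They conjectured that one logarithm can be removed from the cost, and they asked for a rule in which the \emph{maximum} number of comparisons per voter is small, say $O(\log n)$.

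In this paper, we show that a maximum of two is enough, even for the exact winner and even for strategic voters. Our protocol, Certified Consensus, first finds four proposals close to the median. About half of the voters can be placed relative to these with a single comparison. Their second comparisons pay for finding the median and for building a certificate that a coalition cannot forge to its advantage. If the certificate is incomplete, a fallback rule elicits all preferences and picks a winner who does not reward the liars.

As in \cite{GL12}, the cost is measured in equilibrium. The fallback is expensive, but truthful voters reach it with probability only $\exp(-\Omega(n^{1/8}))$. Our bounds are asymptotic, and we have not tried to optimize the lower order terms.

\subsection{Related Work and Our Contributions}

\subsubsection{Triads and urns}
The closest work is \cite{GL12} and its sequel \cite{GL16}. The sequel uses $O(n\log^2n)$ triads to approximate the generalized median of a median graph in a subgame perfect equilibrium. The two-color urn behind both papers also arises in the study of approximate majority, where Condon et al.\ \cite{CHKM} prove $O(n\log n)$ bounds. Related dynamics are analyzed by Doerr et al.\ \cite{DGMSS} and Mossel \cite{Mossel}. In view of these results, the order of growth conjectured in \cite{GL12} is to be expected. The point of our analysis of Triadic Consensus is the exact leading term.

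\subsubsection{Single-peaked preferences}
On a known axis, the median is the Condorcet winner \cite{Black}, the median rule is group strategy-proof \cite{Moulin}, and logarithmically many comparisons per voter find the winner \cite{DM}. Conitzer \cite{Conitzer} elicits whole rankings, with or without the axis, at a cost per voter that is at least linear in the number of candidates. Penn et al.\ \cite{PPG} show that single-peakedness does not prevent coalitional manipulation when the axis is not fixed in advance. These papers do not assume that voters and candidates coincide. We use that assumption throughout, together with the observation of \cite{GL12} that it makes lies detectable.

\subsubsection{Selection and agreement}
Our search follows the selection algorithm of Floyd and Rivest \cite{FR}, which brackets the median by sampled pivots and saves a comparison on half of the elements. In our setting there is no comparison oracle, and the meaning of an answer depends on the unknown position of the voter. Our cost also differs from fragile complexity \cite{Fragile}, which charges the elements being compared. The signed components in our lower bound come from work on the majority problem \cite{ARS}. The three-group argument for the threshold $n/3$ is modeled on Byzantine agreement \cite{PSL}.

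\subsubsection{Our contributions}
For single-peaked preferences on an unknown axis, we prove the following.
\begin{enumerate}
\item Under truthful voting, Certified Consensus always elects the Condorcet winner, and with probability $1-\exp(-\Omega(n^{1/8}))$ every voter makes at most two comparisons (Theorems \ref{thm:load} and \ref{thm:truth}). A deterministic variant always uses $O(1)$ comparisons per voter (Theorem \ref{thm:det}).
\item Both protocols are truthful for all coalitions of fewer than $n/3$ participants, with no assumption on utilities. No protocol tolerates $\lceil n/3\rceil$, however many questions it asks (Theorem \ref{thm:third}).
\item With one comparison per voter, every protocol has worst-case success probability $O(n^{-1/50})$, even if all voters are truthful (Theorem \ref{thm:one}).
\item Triadic Consensus with $k$ balls per participant makes $2kn\ln n+O(kn)$ comparisons in expectation (Theorem \ref{thm:urn}). The bound conjectured in \cite{GL12} was $O(kn\log kn)$.
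\end{enumerate}

\subsubsection{Outline of the paper}
Section \ref{sec:protocol} defines the model and the protocol. Section \ref{sec:load} bounds its cost, and Sect.~\ref{sec:truth} treats correctness and incentives. Section \ref{sec:one} proves the lower bound, Sect.~\ref{sec:urn} returns to Triadic Consensus, and Sect.~\ref{sec:future} lists open problems.

\section{Certified Consensus and Truthfulness}\label{sec:protocol}

\subsection{Preferences, Protocols and Truthfulness}

Let $V$ be a set of $n=2h+1\ge3$ participants, each of whom is both a voter and a candidate. (For even $n$, see Remark \ref{rem:even}.) They lie on an unknown \emph{axis}, a linear order $<$ whose orientation is immaterial. Participant $x$ has a strict ranking $\succ_x$ that is single-peaked at $x$: we have $y\succ_xz$ whenever $x\le y<z$ or $z<y\le x$. The median $m$ is the Condorcet winner. A \emph{half} is the set of the $h+1$ leftmost or the $h+1$ rightmost participants, so the two halves meet exactly in $m$. The following facts are immediate.
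\begin{description}
\item[(F1)] Let $y<z$. If $y\succ_xz$ then $x<z$, and if $z\succ_xy$ then $x>y$.
\item[(F2)] Among any three candidates, nobody ranks the middle one last.
\item[(F3)] For distinct $x,y,w$, the candidate $w$ lies between $x$ and $y$ if and only if $w\succ_xy$ and $w\succ_yx$.
\item[(F4)] Of two candidates outside a half $H$, every member of $H$ prefers the one nearer to $H$. So if two members of $H$ disagree about a pair, then one of that pair is in $H$.
\end{description}

A \emph{protocol} adaptively asks participants questions of the form ``$y$ or $z$?'', possibly tossing coins, and then elects a participant. The \emph{load} of a run is the largest number of questions put to one participant.

\begin{definition}
A protocol is \emph{exact} if it elects $m$ in every run in which all answers are truthful. An exact protocol is \emph{$t$-truthful} if the following holds for every profile and every nonempty set $S$ of at most $t$ participants. In every run in which the participants outside $S$ answer truthfully, either $m$ is elected or some member of $S$ strictly prefers $m$ to the winner.
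\end{definition}

The members of $S$ may coordinate, know the profile and the coins, and give cyclic answers. The guarantee holds run by run. In particular, truthful voting is a Nash equilibrium of a $1$-truthful protocol for all utilities that represent the rankings.

\begin{example}\label{ex:pairs}
Suppose that the participants other than $w$ are matched into $h$ pairs, and that each reports preferring $w$ to his partner. Let $H$ be a half whose members are truthful. If $w\notin H$, then $H$ contains a whole pair, and (F3) gives $w\in H$ after all. So liars to the left of $m$ can never make a candidate to the left of $m$ pass this test.
\end{example}

This test costs a question per voter after $w$ is known. To reach load two, we need a certificate that consists mostly of answers already given during the search.

\subsection{Certified Consensus}

\begin{algorithm}[t]
\KwIn{The participants $V$}
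\KwOut{A winning candidate}
Run Search, abandoning it if a step cannot be carried out or would put a third question to someone\;
\eIf{Search finishes and its answers certify $w$ (Definition \ref{def:cert})}{\Return $w$\;}{\Return the result of Fallback\;}
\caption{Certified Consensus}\label{alg:main}
\end{algorithm}

The protocol is Alg.~\ref{alg:main}. We describe its three parts in turn.

\subsubsection{Search}
Put $\delta=n^{-1/8}$. Partition $V$ uniformly at random into a \emph{sample} $P$ of size $\lceil n^{1/4}\rceil$, one \emph{panel} of size $\lceil n^{3/8}\rceil$ for each pair from $P$, and two \emph{groups} $G_1,G_2$ whose sizes differ by at most one. The sample and the panels contain $O(n^{7/8})$ participants in all.

\paragraph{Step 1: Pivots.}
Each panel votes on its pair. Let $\hat p(z,y)$ be the fraction of the panel that chooses $z$ over $y$, and define
\[
\hat\rho(y)=\max_{z\in P\setminus\{y\}}\hat p(z,y)-\tfrac12,\qquad
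P_j=\{y\in P:|\hat\rho(y)-12j\delta|\le3\delta\}\quad(0\le j\le4).
\]
Pick $z_0\in P_0$ and $b\in P_1$. Ask the members of $P_2$ ``$b$ or $z_0$?'', and let $b'$ be one who answers $b$. Ask the members of $P_3\cup P_4$ ``$b$ or $b'$?'', and let $a\in P_3$ and $a'\in P_4$ be two who answer $b$. The \emph{pivots} are $a',a,b,b'$.

\paragraph{Step 2: Filtering.}
There are two tests, ``$a'$ or $a$?'' and ``$b$ or $b'$?''. Members of $G_1$ take them in this order, and members of $G_2$ in the opposite order. A voter who answers $a'$ joins a set $A$, and one who answers $b'$ joins a set $B$. In either case he skips any remaining test. The members of $A\cap G_1$ are the \emph{left helpers}, and those of $B\cap G_2$ are the \emph{right helpers}. Each helper has one question to spare, and below we use a new helper for every question. Let $X$ consist of all participants outside $A\cup B$ other than the pivots.

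\paragraph{Step 3: Selection.}
Mark $A\cup\{a,a'\}$ as \emph{left} and $B\cup\{b,b'\}$ as \emph{right}. For each $x\in X$, ask a left helper ``$x$ or $b$?'' and a right helper ``$x$ or $a$?''.
\begin{itemize}
\item If both choose $x$, mark $x$ as \emph{central}.
\item If exactly one chooses $x$, mark $x$ with that helper's side.
\item If neither does, ask $x$ ``$a'$ or $b'$?'', and mark $x$ left or right respectively.
\end{itemize}
Merge sort the central participants, using left helpers for the comparisons and treating the chosen candidate as the smaller one. List the left participants, then the sorted central ones, then the right ones. Let $w$ be the middle entry, which is required to be central. Let $L$ and $R$ be the sets of $h$ entries before and after it.

\paragraph{Step 4: Certification.}
\begin{itemize}
\item Ask $a$, $a'$ and $b'$ ``$w$ or $b$?''. Ask $b$ ``$w$ or $a$?'' and ``$a$ or $a'$?''.
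\item For each $x\in X\cap L$, ask a right helper ``$w$ or $x$?'', and ask $x$ ``$b$ or $b'$?'' if he has a question to spare.
\item For each $x\in X\cap R$, ask a left helper ``$w$ or $x$?'', and ask $x$ ``$a$ or $a'$?'' if he has a question to spare.
\item Put each of the questions ``$w$ or $a$?'' and ``$w$ or $b$?'' to $\lceil n^{0.9}\rceil$ right helpers and to $\lceil n^{0.95}\rceil$ left helpers.
\item Give every remaining helper the test that he skipped in Step 2.
\end{itemize}

\subsubsection{The certificate}
By construction, all of $A$ reported $a'\succ a$ and all of $B$ reported $b'\succ b$. Let $A^*$ be the set of members of $A$ who also reported $b\succ b'$, and let $B^*$ be the set of members of $B$ who also reported $a\succ a'$.

\begin{definition}\label{def:cert}
The answers \emph{certify} $w$ if the following conditions hold.
\begin{description}
\item[(C1)] $|A^*|\ge n/3$ and $|B^*|\ge n/3$.
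\item[(C2)] Both $a$ and $a'$ reported $w\succ b$ and $b\succ b'$. Participant $b$ reported $w\succ a$ and $a\succ a'$. Participant $b'$ reported $b\succ w$.
\item[(C3)] Each of $b\succ w$, $w\succ a$, $a\succ a'$ was reported by at least $h-|A|$ members of $B$. Each of $a\succ w$, $w\succ b$, $b\succ b'$ was reported by at least $h-|B^*|$ members of $A$.
\item[(C4)] Each $x\in X\cap L$ chose some pivot over $b'$ and has a \emph{witness} in $B$ who reported $w\succ x$. Each $x\in X\cap R$ chose some pivot over $a'$ and has a witness in $A$ who reported $w\succ x$. The witnesses are distinct.
\end{description}
\end{definition}

\subsubsection{Fallback}
Discard the earlier answers and ask everybody about every pair. An \emph{explanation} $e$ consists of a linear order on $V$ and a set $S_e$ of fewer than $n/3$ participants, subject to two conditions. First, all of $S_e$ lies strictly to the left of the median of that order. Second, the answers of each $x\notin S_e$ form a ranking that is single-peaked at $x$ on that order. Let $H_e$ be the right half of the order, so that $H_e\cap S_e=\emptyset$. Fallback elects a participant who belongs to $H_e$ for every explanation $e$. Lemma \ref{lem:helly} shows that there always is one.

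\section{Certified Consensus needs only two comparisons per voter}\label{sec:load}

In this section all answers are truthful and $n$ is large. We identify participants with their positions $1,\dots,n$ and write $\rho(x)=|x-m|/n$. Let $p(z,y)$ be the fraction of $V$ that prefers $z$ to $y$.

\subsection{Background: Good partitions}

Call the random partition \emph{good} if
\begin{enumerate}
\item every $\lfloor\delta n\rfloor$ consecutive positions contain a member of $P$;
\item $|\hat p(z,y)-p(z,y)|\le\delta$ for all distinct $y,z\in P$; and
\item each group contains at least $n/10$ participants from the leftmost quarter of the axis and at least $n/10$ from the rightmost quarter.
\end{enumerate}

\begin{lemma}\label{lem:good}
The partition is good with probability $1-\exp(-\Omega(n^{1/8}))$.
\end{lemma}
\begin{proof}
The sample misses a given interval of $\lfloor\delta n\rfloor$ positions with probability at most $\exp(-|P|\lfloor\delta n\rfloor/n)=\exp(-\Omega(n^{1/8}))$. By Hoeffding's inequality \cite{Hoeffding}, a proportion in a uniformly random $r$-subset differs from the population proportion by more than $\eta$ with probability at most $2\exp(-2r\eta^2)$. Given its pair $\{y,z\}$, a panel is a uniform subset of $V\setminus\{y,z\}$, and we apply the inequality with $\eta=\delta/2$. A group is a uniform subset of size $n/2-o(n)$, and we apply it with a small constant $\eta$. A union bound over polynomially many events finishes the proof.\qed
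\end{proof}

\subsection{From a good partition to the median}

\begin{lemma}\label{lem:pivots}
If the partition is good, then Step 1 can be carried out. In one of the two orientations, $a'<a<m<b<b'$, and every pivot has $\rho\le53\delta$.
\end{lemma}
\begin{proof}
Let $y\in P$, and assume by symmetry that $y\le m$. By (F1), the voters who prefer a given $z$ to $y$ all lie strictly on one side of $y$. Hence $p(z,y)\le\frac12+\rho(y)$. There is also some $z\in P$ with $y<z\le y+\delta n$. Every voter $x\ge z$ prefers this $z$ to $y$, so $p(z,y)\ge\frac12+\rho(y)-\delta$. Therefore $|\hat\rho(y)-\rho(y)|\le2\delta$.

It follows that $P_j$ contains every sample member with $|\rho-12j\delta|\le\delta$, so it has members on both sides of $m$. Also, all its members satisfy $|\rho-12j\delta|\le5\delta$, so they are farther from $m$ than all members of $P_0,\dots,P_{j-1}$. Orient the axis so that $b>m$. Then $z_0<b$, and a member of $P_2$ lies either to the left of $z_0$ or to the right of $b$. He answers $b$ exactly in the second case, so $b'$ exists and $b'>b$. In the same way, a member of $P_3\cup P_4$ answers $b$ exactly when he is to the left of $m$. So $a$ and $a'$ exist and $a'<a<m$.\qed
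\end{proof}

\begin{lemma}\label{lem:select}
If the partition is good, then $|X|=O(n^{7/8})$ and there are at least $n/10$ helpers on each side. Step 3 can be carried out and yields $w=m$, with $L$ and $R$ the two sides of $m$.
\end{lemma}
\begin{proof}
By (F1), $A$ lies to the left of $a$ and $B$ lies to the right of $b$. Every group member to the left of $a'$ joins $A$, and every one to the right of $b'$ joins $B$. Together with Lemma \ref{lem:pivots}, this proves the first sentence.

Consider a left helper $u$ who is asked ``$x$ or $b$?''. Since $u<b$, he chooses $x$ only if $x<b$. Conversely, he chooses $x$ whenever $a'<x<b$. This is clear for $x>a$. For $a'<x<a$, his preference $a'\succ_ua$ and (F2) give $x\succ_ua\succ_ub$. Symmetrically, a right helper chooses $x$ only if $x>a$, and does so whenever $a<x<b'$.

So both helpers choose $x$ exactly when $a<x<b$. If only the left helper does, then $x<a$, and if only the right helper does, then $x>b$. If neither does, then $x$ lies outside $[a',b']$. In that case $x$ belongs to the sample or to a panel, so he has a question to spare, and his answer reveals his side. Thus the central participants are exactly those strictly between $a$ and $b$, including $m$, and all other marks are correct. Left helpers rank the central participants in axis order, so $O(n^{7/8}\log n)$ of them suffice to sort correctly.\qed
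\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:load}
On every single-peaked profile, under truthful voting, Certified Consensus has load at most two with probability $1-\exp(-\Omega(n^{1/8}))$. Its expected load is at most $2+o(1)$.
\end{theorem}
\begin{proof}
Assume that the partition is good. Before Step 4, the pivot $b$ has answered nothing and the other pivots have answered one question each. Apart from the last item of Step 4, Search uses $O(n^{0.9})$ right helpers and $O(n^{0.95})$ left helpers. So Search finishes, and
\[
h-|A|=O(n^{7/8}),\qquad h-|B^*|=O(n^{0.9}),\qquad h-|A^*|=O(n^{0.95}).
\]
This gives (C1). Condition (C2) follows from $a'<a<w<b<b'$. Right helpers have $b\succ w\succ a\succ a'$ and left helpers have $a\succ w\succ b\succ b'$, so the displayed bounds also give (C3).

For (C4), let $x\in X\cap L$. If $x$ is a group member, he reported $b\succ b'$ in Step 2. Otherwise he reported $a'\succ b'$ in Step 3 or $b\succ b'$ in Step 4. The right helper asked about $x$ in Step 4 is his witness. The case $x\in X\cap R$ is symmetric.

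Hence Fallback is not called, and Lemma \ref{lem:good} gives the first claim. The second follows because Fallback has load $O(n^2)$.\qed
\end{proof}

\section{Certified Consensus is exact and truthful for coalitions smaller than $n/3$}\label{sec:truth}

\begin{theorem}\label{thm:truth}
Certified Consensus is exact, and it is $t$-truthful for every $t<n/3$.
\end{theorem}
\begin{proof}
Every run has the following property.
\begin{quote}
$(*)$ If fewer than $n/3$ participants lie, and $H$ is a half containing none of them, then the winner belongs to $H$.
\end{quote}
For a certified winner, this is Lemma \ref{lem:cert}. For Fallback, which is well defined by Lemma \ref{lem:helly}, orient the true axis so that $H$ is on the right. This axis and the set of liars form an explanation, so the winner is in $H$.

If nobody lies, then $(*)$ puts the winner in both halves, so the winner is $m$. Now suppose that only the members of $S$ may lie, where $|S|<n/3$, and that the winner is some $w\ne m$. Orient the axis so that $w<m$. By $(*)$, the set $S$ contains some $x\ge m$, and this participant prefers $m$ to $w$.\qed
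\end{proof}

\subsection{Supporting Lemmas}

\begin{lemma}\label{lem:cert}
Suppose that the answers certify $w$, that fewer than $n/3$ participants lie, and that all members of a half $H$ are truthful. Then $w\in H$.
\end{lemma}
\begin{proof}
We assume nothing about the partition or the true positions of the pivots. Suppose that $w\notin H$. If $b$ and some $u\in\{a,a'\}$ were both in $H$, then (C2) would give $w\succ_ub$ and $w\succ_bu$, and (F3) would put $w$ in $H$. Therefore
\begin{equation}\label{eq:apart}
b\in H\quad\Longrightarrow\quad a,a'\notin H.
\end{equation}

\emph{Part A. $H$ is disjoint from $A$ or from $B^*$.} Otherwise take $x\in A\cap H$ and $v\in B^*\cap H$. They disagree about $\{a,a'\}$, so by (F4) some $u\in\{a,a'\}$ is in $H$. Then $b\notin H$ by (\ref{eq:apart}). Since $u$ and $v$ disagree about $\{b,b'\}$, we get $b'\in H$. But now $u$ and $b'$ disagree about $\{w,b\}$, which contradicts (F4).

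\emph{Part B. One of the following holds.}
\begin{enumerate}
\item[(i)] $a,a'\notin H$, and each of $b\succ w$, $w\succ a$, $a\succ a'$ is the preference of some member of $B\cap H$.
\item[(ii)] $b,b'\notin H$, and each of $a\succ w$, $w\succ b$, $b\succ b'$ is the preference of some member of $A\cap H$.
\end{enumerate}
Suppose that $H\cap A=\emptyset$. Only $h-|A|-1$ participants lie outside $H\cup A\cup\{w\}$, so (C3) provides the members of $B\cap H$ required in (i). If some $u\in\{a,a'\}$ were in $H$, he would disagree with one of them about $\{w,b\}$. This would force $b\in H$, contrary to (\ref{eq:apart}). So (i) holds.

Suppose instead that $H\cap B^*=\emptyset$. The same count provides the members of $A\cap H$ required in (ii). If $b$ were in $H$, he would disagree with one of them about $\{w,a\}$. This would force $a\in H$, contrary to (\ref{eq:apart}). So $b\notin H$. The report of $b'$ disagrees with one of them about $\{w,b\}$, so $b'\notin H$ as well, and (ii) holds.

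\emph{Part C. The pivots are in the right order.} From here on we use only Part B, (C1), (C4) and the definitions of $A,B,A^*,B^*$. These are symmetric in the two sides, so we may assume (i). Orient the axis so that $H$ is on the right. Then (i) and (F4) give $a'<a<w$. Some member of $B\cap H$ has $b'\succ b\succ w$. He lies to the right of $w$, so $b$ and $b'$ do too. By (C1), some $y\in A^*$ is truthful. From $a'\succ_ya$ we get $y<a$, so $y$ lies to the left of both $b$ and $b'$. Since $b\succ_yb'$, we conclude that
\[
a'<a<w<b<b'.
\]

\emph{Part D. $H$ is too small.} Let $x\in L\cap H$. Then $x\notin\{a,a'\}$, and $x\notin A$ because members of $H$ prefer $a$ to $a'$. So $x\in X$. By (C4), $x$ prefers some pivot to $b'$, and (F1) gives $w<x<b'$. Let $v\in B$ be the witness of $x$. If $v$ were truthful, then $b'\succ_vb$ would give $v>b$, and hence $b'\succ_vb\succ_vw\succ_vx$. This ranks $x$ last among $w,x,b'$, contrary to (F2). So $v\in R\setminus H$. The witnesses are distinct, so $|L\cap H|\le|R\setminus H|$. Thus $|H|\le|R|=h$, a contradiction.\qed
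\end{proof}

\begin{lemma}\label{lem:helly}
Whatever answers are given in Fallback, some participant belongs to $H_e$ for every explanation $e$.
\end{lemma}
\begin{proof}
Any two of the sets meet, since both are majorities. Suppose that three of them, $H_1,H_2,H_3$, have no common member. For each $i$, choose $x_i$ in the two sets other than $H_i$. Then $x_i\notin H_i$. So in the $i$th order $x_i$ is the leftmost of the three, and the answers of the other two are single-peaked on that order.

After exchanging the indices $2$ and $3$ if necessary, the first order has $x_1<x_2<x_3$. Hence $x_3$ reported $x_2\succ x_1$. This excludes $x_2<x_1<x_3$ in the second order, which must therefore have $x_2<x_3<x_1$. Hence $x_1$ reported $x_3\succ x_2$, and in the same way the third order has $x_3<x_1<x_2$. Each of the three candidates is thus the middle one in some order. Since $|S_1|+|S_2|+|S_3|<n$, some participant reported a ranking that is single-peaked on all three orders. By (F2) it ranks none of the three last, which is impossible. So any three of the sets meet.

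Now fix an explanation $e$; if there is none, there is nothing to prove. For every explanation $f$, the set $H_e\cap H_f$ is an interval in the order of $e$. Indeed, let $z$ lie between $x,y\in H_e\cap H_f$ in that order. The answers of $x$ and $y$ are single-peaked on both orders, so by (F3) $z$ also lies between them in the order of $f$. Hence $z\in H_e\cap H_f$. These intervals meet pairwise by the previous paragraph, and pairwise intersecting intervals of a finite linear order have a common point.\qed
\end{proof}

\begin{remark}\label{rem:even}
For even $n$, set one fixed participant aside and let $m$ be the median of the others. It is one of the two middle participants, and so a weak Condorcet winner. Run Search on the others, keeping the threshold $n/3$ in (C1), and run Fallback on everybody. Take the halves to be $\{x\le m\}$ and $\{x\ge m\}$, and use the same convention in each explanation. Every half contains a majority of the other $n-1$ participants, so the proofs above apply.
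\end{remark}

\subsection{Can larger coalitions be tolerated?}

\begin{theorem}\label{thm:third}
For odd $n\ge3$, no exact protocol is $\lceil n/3\rceil$-truthful.
\end{theorem}
\begin{proof}
Divide $V$ into three ordered lists $V_0,V_1,V_2$, each of size at most $\lceil n/3\rceil\le h$, with indices taken modulo $3$. Let each $x\in V_i$ answer according to the following ranking. First comes $V_i$, in a way that is single-peaked at $x$ on that list. Then comes $V_{i-1}$ in list order, and then $V_{i+1}$ in list order.

Take any run with these answers, and suppose that its winner is in $V_i$. Consider the axis formed by $V_i$ reversed, then $V_{i+1}$ reversed, then $V_{i+2}$ in list order. The rankings of $V_{i+1}\cup V_{i+2}$ are single-peaked on this axis, and its median is not in $V_i$. Give the members of $V_i$ true single-peaked rankings that put all of $V_i$ first. Then only members of $V_i$ have lied, and each of them prefers the winner to the median.\qed
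\end{proof}

\subsection{A constant load is possible without randomness}

\begin{theorem}\label{thm:det}
There is a deterministic exact protocol that is $t$-truthful for every $t<n/3$ and has load $O(1)$ under truthful voting.
\end{theorem}
\begin{proof}
Say that a set of odd size is \emph{split} if we know its median and the two sides. Let $C$ be split, with median $c$ and $|C|\ge3$. We show how to split another set $D$ of odd size when answers are truthful.

For each $x\in D\setminus C$, take $u,v\in C$ with $u<c<v$ and ask both ``$x$ or $c$?''. If one of them chooses $x$, then $x$ is on his side of $c$. Otherwise $x$ lies outside $[u,v]$, and asking $x$ ``$u$ or $v$?'' reveals his side. The median of $D$ is now either $c$ or an element of known rank among the members of $D$ on one side of $c$. Members of $C$ on the other side compare those candidates in axis order. Deterministic selection takes linearly many comparisons \cite{BFPRT}, so $O(|D|)$ further questions split $D$. Using the members of each side of $C$ in rotation, we ask each of them $O(1+|D|/|C|)$ questions. Each member of $D\setminus C$ is asked at most one.

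Choose disjoint sets $C_1,\dots,C_r$ with $|C_j|=3^j$ and $r$ maximal, so that $|C_r|>2n/9$. Split $C_1$ by (F3), use each $C_j$ with $j<r$ to split $C_{j+1}$, and use $C_r$ to split $V$. Let $w$ be the resulting median. Match its two sides and run the test of Example \ref{ex:pairs}. Elect $w$ if it passes. Call Fallback if it fails, or if an earlier step cannot be completed within its budget of questions. Truthful voters pass with load $O(1)$. Property $(*)$ holds by Example \ref{ex:pairs}, so the proof of Theorem \ref{thm:truth} applies.\qed
\end{proof}

\section{One comparison per voter is not enough}\label{sec:one}

\begin{theorem}\label{thm:one}
For odd $n$ and every protocol, there is a profile, induced by distances on the real line, on which truthful voting has load at most one and elects $m$ with probability only $O(n^{-1/50})$.
\end{theorem}

We use a random profile. Let $U_x$, $x\in V$, be independent and uniform on $[-1,1]$. Call $\ell_x=|U_x|$ the \emph{level} of $x$, and let $\sigma_x$ be the sign of $U_x$. Place $x$ at $\sigma_x4^{r}$ if his level is the $r$th smallest. The axis is then the order of the $U_x$. For distinct $x,y,z$ with $\ell_y>\ell_z$, we have
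\begin{equation}\label{eq:answer}
y\succ_xz\quad\Longleftrightarrow\quad\ell_x>\ell_y\ \text{ and }\ \sigma_x=\sigma_y.
\end{equation}
By averaging, we may fix the coins of the protocol. We may also assume that it stops rather than ask anyone twice, and that it asks nobody about himself.

For the analysis, we reveal the levels of $x,y,z$ whenever $x$ is asked ``$y$ or $z$?''. We also grow a rooted forest, starting from $n$ isolated vertices. Say that $\ell_y>\ell_z$. If $\ell_x>\ell_y$, we make $y$ the parent of $x$, and the answer reveals $\sigma_x\sigma_y$. Otherwise we call $x$ \emph{lost}, and the answer reveals nothing more. A voter is a root when he is asked, and a root has the least level in its tree, so each edge joins two different trees.

By induction, the history determines the signs up to flipping whole trees. Given the history, these flips and the unrevealed levels are independent and uniform. The \emph{weight} of a tree is the absolute value of the sum of its signs, and the weight of a voter is that of his tree when he is asked. Joining trees of weights $s$ and $s'$ produces the weight $|s+\xi s'|$, where $\xi$ is a fair sign given the past.

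Let $K$ be the number of participants who ever appear as a candidate in a question. Let $W$ be the number of lost voters of nonzero weight.

\begin{proof}[of Theorem \ref{thm:one}]
If the protocol succeeds, then it succeeds with $K\le n^{0.97}$, or $K>n^{0.97}$ and $W<n^{0.9}$, or it succeeds with $W\ge n^{0.9}$. The next three lemmas bound these probabilities.\qed
\end{proof}

\subsection{Supporting Lemmas}

\begin{lemma}
The probability of electing $m$ with $K\le n^{0.97}$ is $O(n^{-0.03}\log n)$.
\end{lemma}
\begin{proof}
Halt the protocol just before $K$ would exceed $n^{0.97}$. Call a participant \emph{named} if he appears as a candidate or is elected. At most $n^{0.97}+1$ participants are named.

Fix $x$ and condition on all the other $U_y$. By (\ref{eq:answer}), until $x$ is named the run depends on $U_x$ only through his single answer, which is a threshold function of $U_x$. So the values of $U_x$ for which $x$ is named form a set $I_x$ that is either empty or an interval containing $-1$ or $1$. Also, $x=m$ exactly when $U_x$ falls in the gap $\Gamma_x$ between the two middle values of the others.

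With probability $1-O(n^{-2})$, this gap lies in $[-\frac12,\frac12]$ and has length $O(n^{-1}\log n)$. In that case, if $I_x$ meets $\Gamma_x$ then $I_x$ has length at least $\frac12$. Hence
\[
\prob[x=m\text{ and $x$ is named}]\le O(n^{-1}\log n)\,\prob[x\text{ is named}]+O(n^{-2}).
\]
Summing over $x$ proves the lemma.\qed
\end{proof}

\begin{lemma}
$\prob[K>n^{0.97}\text{ and }W<n^{0.9}]=O(n^{-0.02})$.
\end{lemma}
\begin{proof}
Stop the run when $W$ reaches $\lceil n^{0.9}\rceil$. By Markov's inequality, it suffices to show that $\E K=O(n^{0.95})$ in the stopped run. Put $\eta=n^{-0.05}$, and assume that $\eta\le\frac12$.

Call a question \emph{risky} if its voter has nonzero weight and, given the past, is lost with probability at least $\eta$. Let $T$ count the risky questions, and let $M$ count the participants with level outside $[\eta,1-\eta]$. Then $\eta\E T\le\E W$ and $\E M=2\eta n$, so $\E[T+M]=O(n^{0.95})$.

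Call a voter \emph{old} if his level was revealed before he was asked, and \emph{new} otherwise. New voters have weight one. Let $Y$ and $Z$ count the old voters of nonzero and zero weight. If a new voter's question is not risky, then both of its candidates have previously revealed levels below $\eta$. Therefore
\[
K\le M+2(T+Y+Z).
\]
Every old voter first appeared as a candidate. A question that reveals the level of a candidate for the first time is risky, unless its voter has weight zero or level above $1-\eta$. Therefore
\[
Y+Z\le2(T+Z+M).
\]
Finally, consider a voter of weight zero and level at least $\eta$. At some earlier question, the weight of the tree rooted at him became zero because a voter of nonzero weight was attached to it. The parent in that attachment had level at least $\eta$, so the question is counted by $T$ or by $Y$. Each question counted by $T$ or $Y$ creates a tree of weight zero with conditional probability at most $\frac12$. Therefore
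\[
\E Z\le\E M+\tfrac12\E[T+Y].
\]
The last two inequalities give $\E Y\le\frac12\E Y+3\E[T+M]$. So $\E Y$, $\E Z$ and $\E K$ are all $O(n^{0.95})$.\qed
\end{proof}

\begin{lemma}
The probability of electing $m$ with $W\ge n^{0.9}$ is $O(n^{-0.1})$.
\end{lemma}
\begin{proof}
The sum of the squared weights of all trees is a martingale, so its final value $Q$ has mean $n$. Call a tree \emph{closed} if its root is lost, and let $\Phi$ be the total weight of the closed trees. Losing a voter of nonzero weight increases $\Phi$ by at least one. Attaching a tree of weight $s'$ to a closed tree of weight $s$ changes $\Phi$ by $|s+\xi s'|-s\ge\xi s'$. So at the end $\Phi\ge W+\Delta$, where $\Delta$ is the martingale sum of these terms $\xi s'$.

Each such attachment increases the sum of the squared weights of the closed trees by $(s')^2$ in conditional expectation, and no other step decreases that sum. Hence $\E\Delta^2\le\E Q=n$. With probability $1-O(n^{-0.1})$, we therefore have $Q\le n^{1.1}$ and $|\Delta|\le n^{0.9}/2$. If also $W\ge n^{0.9}$, then by the Cauchy--Schwarz inequality at least $\Phi^2/Q\ge n^{0.7}/4$ trees have nonzero weight.

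Chernoff bounds show that, except with probability $\exp(-n^{\Omega(1)})$, the level of $m$ is below $n^{-0.4}/2$ and at most $n^{0.6}$ levels are that small. So we need only consider runs that end with at least $n^{0.7}/4$ trees of nonzero weight and elect some $g$ whose level is among the $n^{0.6}$ smallest.

Condition on such a history and on all levels. There are $q=\Omega(n^{0.7})$ trees of nonzero weight whose levels all exceed $\ell_g$. Fix the flips of the other trees. Each of the $q$ trees contributes plus or minus its weight, independently, to the difference between the numbers of participants on the two sides of $g$. This difference vanishes if $g=m$. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}, a sum of $q$ nonzero numbers with independent fair signs takes any given value with probability $O(q^{-1/2})$. Here that is $O(n^{-0.35})$.\qed
\end{proof}

\section{Triadic Consensus makes $2k\ln n+O(k)$ comparisons per voter on average}\label{sec:urn}

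\subsection{Background: The urn and its two-color projection}

The urn of \cite{GL12} holds $N=kn$ balls, initially $k$ with the label of each participant. A \emph{draw} picks three balls uniformly with replacement. If their labels are distinct, the three participants make one comparison each; otherwise nobody is asked. Under truthful or quasi-truthful voting, the balls drawn all receive the median of the three labels. The process ends when only one label remains. We may let it continue, since later draws cost no comparisons.

Following \cite{GL12}, color the $c$ leftmost balls red. The number $R_t$ of red balls after $t$ draws is a Markov chain. It moves from $r$ to $r+1$ with probability $3r^2(N-r)/N^3$, and to $r-1$ with probability $3r(N-r)^2/N^3$. Write $\E_c$ for expectation when $R_0=c$. The following estimate is proved in Appendix \ref{app:urn}.

\begin{lemma}\label{lem:decay}
Let $\lambda=1-\frac{3}{2N}+\frac{15}{4N^2}$. Then $\sum_{c=1}^{N-1}\E_c[R_t(N-R_t)]=O(N^3\lambda^t)$.
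\end{lemma}

\subsection{Main result}

\begin{theorem}\label{thm:urn}
For single-peaked preferences and quasi-truthful voting, the expected number of comparisons in Triadic Consensus is $2kn\ln n+O(kn)$, uniformly in $n\ge3$ and $k\ge1$. The expected number of draws is $O(kn\log kn)$.
\end{theorem}
\begin{proof}
We may assume that $N$ is large. If two labels survive $t$ draws, then $0<R_t<N$ for some initial coloring. By Lemma \ref{lem:decay}, this has probability $O(N^3\lambda^t)$, which proves the bound on draws.

Keep the balls sorted by label. After a draw of the positions $i\le j\le l$, position $u$ carries the label that was at position
\[
\phi(u)=u+\mathbf1[i\le u<j]-\mathbf1[j<u\le l].
\]
The maps $\phi_1,\phi_2,\dots$ of successive draws are nondecreasing, independent and identically distributed. After $t$ draws, position $u$ carries the initial label of position $\phi_1\circ\dots\circ\phi_t(u)$. This composition has the same law as $\Psi_t=\phi_t\circ\dots\circ\phi_1$.

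Let $I,J$ be independent uniform positions, and put $D_t=|\Psi_t(I)-\Psi_t(J)|$. This counts the $c$ for which exactly one of $\Psi_t(I),\Psi_t(J)$ is at most $c$. So
\begin{equation}\label{eq:gap}
\E D_t=\frac2{N^2}\sum_{c=1}^{N-1}\E_c[R_t(N-R_t)]=O(N\lambda^t).
\end{equation}
Let $\pi_t$ be the probability that draw $t+1$ has three distinct labels. The expected number of comparisons is $3\sum_t\pi_t$. Each initial label occupies $k$ consecutive positions, so
\[
\pi_t\le3\prob[D_t\ge k],\qquad1-\pi_t\le3\prob[D_t<k].
\]

\emph{Upper bound.} By (\ref{eq:gap}), $\pi_t\le\min\{1,O(n\lambda^t)\}$. Hence
\[
\sum_t\pi_t\le\frac{\ln n+O(1)}{1-\lambda}=\tfrac23N\ln n+O(N).
\]

\emph{Lower bound.} With $p=u/N$ and $q=(u-1)/N$, we have $\E\phi(u)=u+3p(1-p)^2-3q^2(1-q)$. Therefore
\[
\E[\phi(u+1)-\phi(u)]=1+\frac{3(1-6p+6p^2)}N+O(N^{-2})\ge\kappa:=1-\frac3{2N}-\frac C{N^2}
\]
for an absolute constant $C$. Let $\mathcal F_t$ be generated by $I,J,\phi_1,\dots,\phi_t$. Then $\E[D_{t+1}\mid\mathcal F_t]\ge\kappa D_t$. Moreover, $D_t$ changes by at most two in a step. It changes only if it is nonzero and a drawn position lies in the closed interval between $\Psi_t(I)$ and $\Psi_t(J)$. So the conditional variance of $D_{t+1}$ is at most $24D_t/N$. Define the martingale
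\[
M_t=\sum_{s<t}\kappa^{-s-1}\bigl(D_{s+1}-\E[D_{s+1}\mid\mathcal F_s]\bigr),\qquad\text{so that}\quad\kappa^{-t}D_t\ge D_0+M_t.
\]

Let $t\le\frac23N\ln n$, and put $\theta=e^{3t/(2N)}/n\in[1/n,1]$. For $s\le t$, both $\kappa^{-s}$ and $\lambda^{-s}$ are $\Theta(e^{3s/(2N)})$. By (\ref{eq:gap}),
\[
\E M_t^2=O\Bigl(\sum_{s<t}\kappa^{-2s}\lambda^s\Bigr)=O(\theta nN)=O(\theta N^2).
\]
If $D_t<k$, then $D_0\le O(\theta N)+|M_t|$. So either $|M_t|>\theta^{1/3}N$ or $D_0=O(\theta^{1/3}N)$. The first event has probability $O(\theta^{1/3})$ by Chebyshev's inequality, and so does the second because $D_0=|I-J|$. Thus $1-\pi_t=O(\theta^{1/3})$. These bounds form a geometric series whose sum over $t\le\frac23N\ln n$ is $O(N)$. Hence $\sum_t\pi_t\ge\frac23N\ln n-O(N)$.\qed
\end{proof}

\section{Future Directions}\label{sec:future}

\paragraph{The cost of a deviation} A liar gains nothing in Certified Consensus, but he can force the expensive Fallback, whose running time we have not studied. We do not know whether a protocol can tolerate all coalitions smaller than $n/3$ with constant load in every run.

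\paragraph{Deterministic protocols} Theorems \ref{thm:det} and \ref{thm:one} place the optimal deterministic load between two and an absolute constant. Its value is open.

\paragraph{Other preference domains} Our certificate and fallback use the betweenness relation of a line. It would be interesting to determine the optimal load and coalition threshold for preferences that are single-peaked on an unknown tree, or only nearly single-peaked.

\appendix

\section{Proof of Lemma \ref{lem:decay}}\label{app:urn}

We find a positive measure on $\{1,\dots,N-1\}$ that the chain contracts by the factor $\lambda$. Let $\alpha_c=4^{1-c}\binom{2c-2}{c-1}$, so that $\alpha_c=\Theta(c^{-1/2})$ and $\alpha_{c+1}/\alpha_c=1-\frac1{2c}$. For $1\le c\le N-1$, write $d=N-c$ and define
\[
\nu_c=\alpha_c\alpha_d,\qquad\mu_c=\frac{\nu_c}{cd}.
\]
Set $\nu_0=\nu_N=0$. Then $\sum_c\nu_c=O(1)$ and $\mu_c=\Omega(N^{-3})$.

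Let $\Pi$ be the transition matrix of $R_t$ restricted to $\{1,\dots,N-1\}$. The transition probabilities give
\begin{equation}\label{eq:adjoint}
(\mu\Pi)_c-\mu_c=\frac3{N^3}\bigl[(c-1)\nu_{c-1}+(d-1)\nu_{c+1}-N\nu_c\bigr].
\end{equation}
For every $c$, including $c=1$,
\begin{align*}
(c-1)\frac{\nu_{c-1}}{\nu_c}
&=\Bigl(c-\frac12+\frac1{4c-6}\Bigr)\Bigl(1-\frac1{2d}\Bigr)\\
&\le c-\frac12-\frac c{2d}+\frac1{4d}+\frac1c.
\end{align*}
The same bound with $c$ and $d$ exchanged holds for $(d-1)\nu_{c+1}/\nu_c$. So the bracket in (\ref{eq:adjoint}) is at most
\[
\nu_c\Bigl(-1-\frac c{2d}-\frac d{2c}+\frac5{4c}+\frac5{4d}\Bigr)=\mu_c\Bigl(-\frac{N^2}2+\frac{5N}4\Bigr).
\]
Hence $\mu\Pi\le\lambda\mu$ in every coordinate, and so $\mu\Pi^t\le\lambda^t\mu$. Since $r(N-r)$ vanishes at the absorbing states,
\[
\sum_c\mu_c\,\E_c[R_t(N-R_t)]\le\lambda^t\sum_c\mu_c\,c(N-c)=\lambda^t\sum_c\nu_c=O(\lambda^t).
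\]
The lemma follows from $\mu_c=\Omega(N^{-3})$.\qed

\end{document}
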